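# Pentagonal rings and the band gaps of germanium clathrates: bounds for all cage frameworks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Explicit bounds on both band edges of germanium clathrates are proved in the full nearest-neighbor $sp^3$ tight-binding model. For a regular cage framework (tetrahedral atoms, eclipsed bonds) with at least $\nu$ pentagons on each bond, the valence band top lies at least $(\tfrac13+\tfrac\nu2)|V_{pp\pi}|$ below that of diamond. The conduction band bottom is bounded by a $2\times2$ eigenvalue. With standard germanium parameters, every regular clathrate of the infinite Frank–Kasper family has a gap at least 1.75 eV larger than that of diamond. For the all-pentagon 120-cell, the conduction bound is exact and the valence bound is exact to first order in $V_{pp\pi}$. The method also applies to distorted networks. For Ge$_{46}$ with its true bond angles, it proves that the valence top drops by more than 1 eV and that the gap grows by at least 0.70 eV.

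## I. Introduction

Group-IV clathrates are four-coordinated networks that fill space with face-sharing cages [1]. Type I (Ge$_{46}$) and type II (Ge$_{136}$) belong to an infinite family, the duals of the Frank–Kasper structures [2]. Each cage in this family has twelve pentagons and zero, two, three or four mutually non-adjacent hexagons.

The wide band gap of these materials has been established one structure at a time. It was predicted for silicon in Refs. [3,4]. Zhao, Buldum, Lu and Fong [5] found that the gap of Ge$_{46}$ exceeds that of diamond germanium by 1.06 eV in the local density approximation (LDA) and by 1.80 eV in a tight-binding model. Later work includes quasiparticle calculations on silicon clathrates [6], the synthesis of guest-free Ge$_{136}$ [7], and hybrid-functional surveys of many frameworks [8].

The usual explanation is that five-membered rings frustrate the $p$ states and so lower the valence band top [4,5,9]. This argument is qualitative, and the existing analytic theory does not quantify it. The Weaire–Thorpe theorem [10] covers all tetrahedral networks, and Straley [11] related its band limits to odd rings. In that model, however, the valence top is a flat band whose energy does not depend on the rings. Cohen, Fritzsche, Singh and Yonezawa [12] included all nearest-neighbor interactions. They concluded that the valence edge responds to dihedral angles, while the conduction edge responds weakly to odd rings. To our knowledge, no lower bound on the widening of the gap has been derived for clathrates.

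In this work we derive such bounds for all cage frameworks with five- and six-membered faces, of any cell size. The main step is to write the $\pi$ hopping as a sum over rings, each of which obeys an elementary inequality. The results are theorems about the tight-binding Hamiltonian. Every number follows from the displayed formulas by arithmetic, with no band-structure computation.

## II. Theoretical methods

A *cage framework* is a connected four-coordinated network with a set of five- and six-membered rings, called faces. We require that any two bonds meeting at an atom lie on exactly one face. Each bond then lies on three faces. We write $\nu$ for the smallest number of pentagons on a bond.

In a Frank–Kasper clathrate, two faces on a common bond belong to a common cage, so they cannot both be hexagons. Hence $\nu\ge2$ throughout that family.

We take $N$ atoms and $2N$ bonds in an arbitrarily large periodic cell. The bounds do not depend on $N$, so for a crystal they hold throughout the Brillouin zone.

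Atom $u$ carries a real amplitude $s_u$ and a vector $\mathbf p_u$. For a bond $uv$, let $\mathbf n_{uv}$ be the unit vector from $u$ toward $v$, and put $x=\mathbf n_{uv}\cdot\mathbf p_u$ and $y=\mathbf n_{vu}\cdot\mathbf p_v$. The symbol $\perp$ denotes projection perpendicular to the bond. The Slater–Koster Hamiltonian [13] is the quadratic form

$$H=\sum_u\big(E_ss_u^2+E_p|\mathbf p_u|^2\big)-2\sum_{uv}\big[a\,s_us_v+b(s_uy+xs_v)+c\,xy+w\,\mathbf p_u^\perp\!\cdot\mathbf p_v^\perp\big].\tag1$$

Here $a=-V_{ss\sigma}$, $b=V_{sp\sigma}$, $c=V_{pp\sigma}$ and $w=-V_{pp\pi}$ are positive. As in Ref. [5], they keep their diamond values. We use the germanium parameters of Chadi and Cohen [14], in eV:

$$E_p=0,\quad E_s=-8.41,\quad a=1.695,\quad b=2.2993,\quad c=4.065,\quad w=1.05 .\tag2$$

For diamond, the highest occupied and lowest empty levels at $\Gamma$ are

$$\Gamma_{25'}=E_p-\tfrac43c+\tfrac83w=-2.62,\qquad \Gamma_{2'}=E_s+4a=-1.63 .$$

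The diamond gap is therefore at most 0.99 eV, which is all that our comparisons require.

Two geometries are considered.

* In the **regular geometry**, each atom has four exactly tetrahedral bond vectors in its own frame, and every bond is eclipsed. That is, the transverse planes at the two ends of a bond are identified so that the neighboring bonds on each face line up. This is the customary neglect of bond-angle distortion [10,12], and it defines (1) on any cage framework.
* In the **true geometry**, the $\mathbf n_{uv}$ are the actual bond directions in Euclidean space.

The band edges $E_v$ and $E_c$ are eigenvalues number $2N$ and $2N+1$ of $H$. By the min–max principle, $E_v\le U$ if $H\le U$ on some subspace of dimension at least $2N$. Likewise, $E_c\ge L$ if $H\ge L$ on such a subspace.

## III. The band gaps of cage frameworks

Let $\phi=(1+\sqrt5)/2$ and $E_p'=E_p-\tfrac83w$, and define

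$$U_\nu=\Gamma_{25'}-\Big(\frac13+\frac\nu2\Big)w,\qquad \lambda_\nu=-4+\frac{\nu}{\phi^2}.$$

Let $L_\nu$ be the upper eigenvalue of $M(\lambda_\nu)$, where

$$M(\lambda)=\begin{pmatrix}E_s-a\lambda& -b\sqrt{(16-\lambda^2)/3}\\ -b\sqrt{(16-\lambda^2)/3}&E_p'+c\lambda/3\end{pmatrix}.$$

**Theorem 1.** *Consider a cage framework with $\nu\ge1$ in the regular geometry.*

*(a) Suppose that $ar^2-2br+c=4w$ has real roots, and that the larger root $r$ satisfies $(E_s-U_\nu)r^2+4c-8br+11w\le0$. Then $E_v\le U_\nu$.*

*(b) Suppose that $L_\nu\le E_p'+\tfrac43c$ and $\tfrac c3(E_s-L_\nu)-a(E_p'-L_\nu)+\tfrac83|ac-b^2|\le0$. Then $E_c\ge L_\nu$.*

The parameters (2) satisfy these conditions. In (a), $r=2.7421$, $4c-8br+11w=-22.6$, and $E_s<U_\nu$. In (b), $L_\nu<0<E_p'+\tfrac43c$, and the last expression equals $-2.37+0.34L_\nu$. Table I lists the resulting bounds.

**Table I.** Band edges and gaps in eV. The last two rows are numerical results from Ref. [5], whose tight-binding parameters differ from (2).

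| System | $E_v$ | $E_c$ | Gap | Increase over diamond |
|---|---|---|---|---|
| Diamond, levels at $\Gamma$ | $-2.62$ | $-1.63$ | 0.99 | – |
| Regular, $\nu=1$ | $\le-3.495$ | $\ge-1.457$ | $\ge2.03$ | $\ge1.04$ |
| Regular, $\nu=2$ (covers all Frank–Kasper clathrates) | $\le-4.020$ | $\ge-1.277$ | $\ge2.74$ | $\ge1.75$ |
| Regular, $\nu=3$ | $\le-4.545$ | $\ge-1.091$ | $\ge3.45$ | $\ge2.46$ |
| Ge$_{46}$, true geometry (Sec. IV) | $\le-3.65$ | $\ge-1.96$ | $\ge1.69$ | $\ge0.70$ |
| Ge$_{46}$, tight binding [5] | | | 2.93 | 1.80 |
| Ge$_{46}$, LDA [5] | | | 1.46 | 1.06 |

### A. The valence band top

The derivation up to Eq. (8) holds in either geometry. Put $\sigma_u=s_u/r$, and impose one condition on each bond:

$$x+\sigma_u=y+\sigma_v\equiv f .\tag3$$

This defines a subspace of dimension at least $2N$. By the choice of $r$, the $a$, $b$ and $c$ terms of a bond add up to

$$-2cf^2-2(br-c)f(\sigma_u+\sigma_v)-8w\,\sigma_u\sigma_v .\tag4$$

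Next consider the $\pi$ term. Label the three faces on the bond by $l=1,2,3$. The other bond of face $l$ at $u$ has direction $\mathbf n_l$ and amplitude $f_l$, and we put $\mu_l=\mathbf n_l\cdot\mathbf n_{uv}$. Primes denote the corresponding quantities at $v$. Define

$$\mathsf N=1_\perp-\tfrac34\sum_l\mathbf n_l^\perp(\mathbf n_l'^{\perp})^T,\qquad \kappa=\sum_l(1-\mu_l)(1-\mu_l')-\tfrac{16}3,$$

$$\mathbf e=\sum_l(1-\mu_l')\,\mathbf n_l^\perp,\qquad \mathbf e'=\sum_l(1-\mu_l)\,\mathbf n_l'^{\perp}.$$

All four vanish in the regular geometry. There every $\mu$ equals $-\tfrac13$, and the vectors $\mathbf n_l^\perp=\mathbf n_l'^\perp$ have squared length $\tfrac89$ and lie $120^\circ$ apart.

Let $q_l=\mathbf n_l^\perp\cdot\mathbf p_u=f_l-\mu_lf-(1-\mu_l)\sigma_u$. Then

$$\mathbf p_u^\perp\cdot\mathbf p_v^\perp=\tfrac34\sum_l q_lq_l'+\mathbf p_u\cdot\mathsf N\mathbf p_v ,$$

and expanding the products gives

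$$\begin{aligned}\sum_lq_lq_l'={}&\sum_lf_lf_l'-f\sum_l\mu_l'\big(f_l-\tfrac12\mu_lf\big)-f\sum_l\mu_l\big(f_l'-\tfrac12\mu_l'f\big)\\&-\sigma_v\,\mathbf e\cdot\mathbf p_u-\sigma_u\,\mathbf e'\cdot\mathbf p_v-\big(\kappa+\tfrac{16}3\big)\sigma_u\sigma_v .\end{aligned}\tag5$$

Equation (5) enters $H$ with the factor $-\tfrac32w$. Its $\tfrac{16}3$ term therefore cancels the last term of (4).

The first term of (5), summed over bonds, equals $\sum_{\rm faces}\sum_tf_{t-1}f_{t+1}$, where $t$ runs over the bonds of a face. Each face satisfies

$$-\sum_tf_{t-1}f_{t+1}\le\sum_tf_tf_{t+1}+\gamma\sum_tf_t^2,\qquad \gamma=\begin{cases}\tfrac12&\text{for a pentagon,}\\ 1&\text{for a hexagon.}\end{cases}\tag6$$

For a pentagon, (6) is the statement $(\sum_tf_t)^2\ge0$. For a hexagon, Fourier transformation reduces it to $1+\cos\theta+\cos2\theta\ge0$. This expression takes the values $3,1,0,1$ at $\theta=0^\circ,60^\circ,120^\circ,180^\circ$.

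The right side of (6) involves only bonds that share an atom, so it can be assigned to atoms. Label the bonds at $u$ by $j=1,\dots,4$, so that $f_j=\mathbf n_j\cdot\mathbf p_u+\sigma_u$. We use the following notation:

* $h_j$ is the number of hexagons on bond $j$;
* $\mu_{jl}=\mathbf n_j\cdot\mathbf n_l$;
* $\mu'_{jl}$ is the cosine of the next angle of the face through bonds $j$ and $l$, at the far end of bond $j$.

Set

$$\Theta_{jj}=\frac34+\frac{h_j}4-\frac12\sum_{l\ne j}\mu_{jl}\mu'_{jl},\qquad \Theta_{jl}=\frac{1+\mu'_{jl}+\mu'_{lj}}2\quad(j\neq l).\tag7$$

Sharing each $f^2$ equally between the ends of its bond, we obtain on the subspace (3)

$$H\le\sum_uZ_u+\sum_{uv}R_{uv},\tag8$$

where

$$Z_u=E_sr^2\sigma_u^2+E_p|\mathbf p_u|^2-c\sum_jf_j^2-2(br-c)\sigma_u\sum_jf_j+\tfrac32w\sum_{j,l}\Theta_{jl}f_jf_l,$$

$$R_{uv}=-2w\,\mathbf p_u\cdot\mathsf N\mathbf p_v+\tfrac32w\big(\sigma_v\mathbf e\cdot\mathbf p_u+\sigma_u\mathbf e'\cdot\mathbf p_v+\kappa\,\sigma_u\sigma_v\big).$$

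*Proof of Theorem 1(a).* In the regular geometry $R_{uv}=0$, and

$$\sum_{j,l}\Theta_{jl}f_jf_l=\tfrac16\Big(\sum_jf_j\Big)^2+\sum_j\Big(\tfrac5{12}+\tfrac{h_j}4\Big)f_j^2 .$$

Also $\sum_jf_j=4\sigma_u$, $\sum_jf_j^2=\tfrac43|\mathbf p_u|^2+4\sigma_u^2$, and $h_j\le h\equiv3-\nu$. Therefore

$$Z_u\le\Big[E_p-\tfrac43c+\big(\tfrac56+\tfrac h2\big)w\Big]|\mathbf p_u|^2+\Big[E_sr^2+4c-8br+\tfrac{13+3h}2w\Big]\sigma_u^2 .$$

The first bracket equals $U_\nu$. The second is at most $U_\nu r^2$ by hypothesis. Hence $H\le U_\nu$ on the subspace (3). ∎

### B. The conduction band bottom

We first bound the adjacency matrix $A$ of the framework. Estimating its least eigenvalue through a decomposition into small subgraphs is a known technique [15]. Here the subgraphs are the pentagons.

**Lemma.** *Every eigenvalue of $A$ is at least $\lambda_\nu$.*

*Proof.* Let $As=\lambda s$ with $\|s\|=1$ and $\lambda<4$. On the atoms of a pentagon,

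$$\sum_t(s_{t-1}-s_{t+1})^2\ge\phi^{-2}\sum_t(s_t-s_{t+1})^2 .\tag9$$

Indeed, on a nonconstant Fourier mode the ratio of the two sums is $4\cos^2(\theta/2)$, and its least value is $4\cos^272^\circ=\phi^{-2}$.

Now sum (9) over all pentagons. The left side is at most the sum of $(s_v-s_{v'})^2$ over all atoms and all pairs $v,v'$ of their neighbors, which equals $16-\lambda^2$. The right side is at least $\nu\phi^{-2}(4-\lambda)$. Dividing by $4-\lambda$ gives the claim. ∎

*Proof of Theorem 1(b).* In the regular geometry, the four transverse projections of $\mathbf p_u$ have squared lengths that sum to $\tfrac83|\mathbf p_u|^2$. Hence

$$H=H_-+w\sum_{uv}|\mathbf p_u^\perp-\mathbf p_v^\perp|^2\ge H_- ,\tag{10}$$

where $H_-$ is (1) without the $\pi$ term and with $E_p$ replaced by $E_p'$. We exhibit $2N$ orthogonal eigenvectors of $H_-$ with energy at least $L_\nu$.

First take $s=0$ and $x=-y$ on every bond. The four bond projections of $\mathbf p_u$ sum to zero, so these states correspond to divergence-free flows on the network. They span $N+1$ dimensions and have energy $E_p'+\tfrac43c\ge L_\nu$.

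Next take an orthonormal eigenbasis of $A$ and omit the constant vector. This leaves $N-1$ vectors $s$, with eigenvalues $\lambda_\nu\le\lambda<4$. For each, put $\mathbf g_u=\sum_v\mathbf n_{uv}s_v$. Then

$$\mathbf n_{uv}\cdot\mathbf g_u=\tfrac13(4s_v-\lambda s_u),\qquad \|\mathbf g\|^2=\tfrac13(16-\lambda^2).$$

It follows that the plane spanned by $(s,0)$ and $(0,\mathbf g)$ is invariant under $H_-$, which acts on it as $M(\lambda)$. These planes are orthogonal to each other and to the flows.

Finally, let $D(\lambda)=\det[M(\lambda)-L_\nu]$. Then $D(\lambda_\nu)=0$, and

$$D'(\lambda)=\tfrac c3(E_s-L_\nu)-a(E_p'-L_\nu)+\tfrac23(b^2-ac)\lambda\le0\qquad\text{for }|\lambda|\le4 .$$

Thus $D(\lambda)\le0$ for $\lambda_\nu\le\lambda<4$, and the upper eigenvalue of $M(\lambda)$ is at least $L_\nu$. The total count is $(N+1)+(N-1)=2N$. ∎

### C. Sharpness

The 120-cell [16] is a cage framework with $\nu=3$. It has 600 atoms, 1200 bonds and 720 pentagons, and it realizes the regular geometry on the three-sphere. Curved-space polytopes have long served as models of tetrahedral networks [17].

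**Proposition.** *Assume the hypotheses of Theorem 1 with $\nu=3$, and let $L_3>U_3$. Then for the 120-cell*

$$E_c=L_3,\qquad U_3-\frac{(8w/3)^2}{L_3-U_3}\le E_v\le U_3 .$$

*Proof.* At unit circumradius the edge length is $1/(\sqrt2\phi^2)$. The coordinate functions are therefore eigenvectors of $A$ with eigenvalue $4-\phi^{-4}=(1+3\sqrt5)/2$. Since $A$ has integer entries, the conjugate $(1-3\sqrt5)/2=\lambda_3$ is also an eigenvalue.

Its eigenvector $s$ gives equality in (9) on every face. Only the modes $\theta=0^\circ$ and $\pm144^\circ$ can then occur, so

$$s_{t-1}-s_{t+2}=(1+2\cos144^\circ)(s_t-s_{t+1}).$$

The right side is the same for the three faces on a bond, and $\sum_l\mathbf n_l^\perp=0$. Hence $\mathbf g_u^\perp=\mathbf g_v^\perp$ on every bond. The correction in (10) annihilates this plane, so $L_3$ is an eigenvalue of $H$. Theorem 1 then gives $E_c=L_3$.

For the valence edge we need a nonzero bond function $f$ whose sum vanishes at every atom and around every face. We find one by counting.

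The symmetry group has 60 reflections and 450 products of two orthogonal reflections, and each set is one conjugacy class. The stabilizers of a bond, an atom and a face contain $4,6,6$ elements of the first class and $3,3,5$ of the second. None contains a product of three orthogonal reflections. Thus a reflection fixes $80,60,72$ bonds, atoms and faces, and a product of two fixes $8,4,8$.

Consider functions that are odd under three mutually orthogonal reflections. On bonds, atoms and faces they span spaces of dimensions

$$\frac{1200-240+24}8=123,\qquad\frac{600-180+12}8=54,\qquad\frac{720-216+24}8=66 .$$

Since $123>54+66$, the required $f$ exists.

The state with $s=0$ and $x=y=f$ gives equality throughout Sec. III A, so its mean energy is $U_3$. It is an eigenvector of $H$ with the $\pi$ term removed, and that term has norm at most $8w/3$. Its energy variance is therefore at most $(8w/3)^2$. Taking the expectation of $(H-E_v)(H-E_c)\ge0$ in this state gives $(U_3-E_v)(L_3-U_3)\le(8w/3)^2$. ∎

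## IV. Ge$_{46}$ with its true bond angles

The type-I framework has space group $Pm\bar3n$. Its sites are $6c$ at $(0,\tfrac12,\tfrac14)$, $16i$ at $(\xi,\xi,\xi)$, and $24k$ at $(0,\eta,\zeta)$. We take all bonds to have equal length, consistent with the use of equal hopping parameters. This gives $\xi=0.18290$, $\eta=0.30991$ and $\zeta=0.11622$. The distortion is substantial: bond angles range from $103.8^\circ$ to $125.1^\circ$, and torsion angles reach $16^\circ$.

**Theorem 2.** *For this geometry and the parameters (2), $E_v\le-3.65$ eV and $E_c\ge-1.96$ eV.*

*Geometry.* At a $k$ site, bond 1 leads to a $k$ site, bond 2 to a $c$ site, and bonds 3 and 4 to $i$ sites. Their directions are

$$\mathbf n_1=(0,0,-1),\quad\mathbf n_2=(0,0.81778,0.57553),\quad\mathbf n_{3,4}=(\pm0.78685,-0.54642,0.28685).$$

At an $i$ site, bond 0 leads along the threefold axis to another $i$ site, and bonds 1–3 lead to $k$ sites. A $c$ site has four $k$ neighbors. The faces are the hexagon $ckkckk$ and the pentagons $kkiki$ and $ckiik$.

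The cosines and the entries of (7) are listed below. The remaining entries follow by symmetry.

* **Site $k$.** The cosines $\mu_{12},\mu_{13},\mu_{23},\mu_{34}$ are $-0.5755,-0.2869,-0.2818,-0.2383$. The entries $\Theta_{11},\Theta_{22},\Theta_{33}$ are $0.7521,0.8095,0.6123$. The entries $\Theta_{12},\Theta_{13},\Theta_{23},\Theta_{34}$ are $0.0435,0.1761,0.1822,0.1390$.
* **Site $i$.** The cosines are $\mu_{01}=-0.3044$ and $\mu_{12}=-0.3610$. The entries $\Theta_{00},\Theta_{11},\Theta_{01},\Theta_{12}$ are $0.6110,0.6123,0.2069,0.2374$.
* **Site $c$.** The diagonal entries are $0.8095$. For a pair of bonds on a hexagon, $\mu=-0.3375$ and $\Theta=-0.0755$. For the other pairs, $\mu=-0.3312$ and $\Theta=0.2182$.

**Table II.** Bond data for the remainder in (8). The matrices act in the transverse plane. The last column, in eV, is used in (11).

| Bond | $1_\perp-\mathsf N$ | $\lVert\mathsf N\rVert\le$ | $\lvert\mathbf e\rvert,\lvert\mathbf e'\rvert\le$ | $\kappa$ | $\rho$ |
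|---|---|---|---|---|---|
| $kk$ | diag$(0.929,\,0.949)$ | 0.072 | 0.12 | 0.461 | 0.10 |
| $kc$ | diag$(0.965,\,0.965)$ | 0.036 | 0.37 | 0.187 | 0.06 |
| $ki$ | rows $(1.059,\,-0.133)$ and $(0.054,\,0.950)$ | 0.161 | 0.36 | $-0.225$ | 0.19 |
| $ii$ | $1.021\times$ rotation by $16.4^\circ$ | 0.290 | 0 | $-0.229$ | 0.33 |

*Proof of the valence bound.* Table II gives $w\|\mathsf N\|+0.02\le\rho$ and $\tfrac34w|\kappa|\le0.37$. It also gives

$$\tfrac32w\,|\sigma_v\,\mathbf e\cdot\mathbf p_u|\le0.02|\mathbf p_u^\perp|^2+4.25\sigma_v^2 ,$$

and the same with $u$ and $v$ exchanged. Hence

$$R_{uv}\le\rho\big(|\mathbf p_u^\perp|^2+|\mathbf p_v^\perp|^2\big)+4.75\big(\sigma_u^2+\sigma_v^2\big).\tag{11}$$

We assign each term of (11) to its own atom.

The amplitude $f$ is common to both ends of a bond, so any multiple of $f^2$ may be moved from one end to the other. On each $kc$ bond, add $0.2f^2$ at $k$ and subtract it at $c$. On each $ki$ bond, add $0.3f^2$ at $i$ and subtract it at $k$.

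Finally, add $3.65(r^2\sigma_u^2+|\mathbf p_u|^2)$ at every atom. Equation (8) now bounds $H+3.65$ by a sum of one-atom forms. Their matrices, in eV, are

$$k:\quad\begin{pmatrix}-44.15&1.884&-0.700\\1.884&-0.108&0.011\\-0.700&0.011&-0.431\end{pmatrix}\ \text{on }(\sigma,p_y,p_z),\qquad -0.527\ \text{on }p_x;$$

$$i:\quad\begin{pmatrix}-42.01&-0.742\\-0.742&-0.101\end{pmatrix}\ \text{on }(\sigma,p_{\rm axial}),\qquad-0.029\ \text{on the other two components};$$

$$c:\quad -44.40\ \text{on }\sigma,\qquad-1.219\ \text{on }p_{\rm axial},\qquad-0.030\ \text{on the other two components}.$$

Eliminating $\sigma$ leaves

$$\begin{pmatrix}-0.028&-0.019\\-0.019&-0.420\end{pmatrix}$$

at $k$, and $-0.088$ at $i$. All three forms are therefore negative definite, with a margin above 0.02 eV that is well beyond the rounding error. Hence $E_v\le-3.65$ eV.

*Proof of the conduction bound.* The $a$, $b$ and $c$ terms of a bond can be written as

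$$-2a\Big(s_u+\frac{bx}a\Big)\Big(s_v+\frac{by}a\Big)-2\Big(c-\frac{b^2}a\Big)xy ,$$

where $c>b^2/a$ for the parameters (2). Impose the $2N$ conditions $s_u+bx/a=-(s_v+by/a)$. The first product then becomes $a(s_u+bx/a)^2+a(s_v+by/a)^2$.

We also use $2xy\le x^2+y^2$ and the same inequality for the $\pi$ term. With $\mathbf m_u=\sum_j\mathbf n_j$ and $T_u=\sum_j\mathbf n_j\mathbf n_j^T$, this gives on the subspace

$$H\ge\sum_u\Big\{(E_s+4a)s_u^2+2b\,s_u\,\mathbf m_u\!\cdot\mathbf p_u+\mathbf p_u\cdot\Big[E_p-4w+\Big(w-c+\frac{2b^2}a\Big)T_u\Big]\mathbf p_u\Big\}.$$

At the $k$, $i$ and $c$ sites, the least eigenvalue of $T_u$ is $1.186$, $1.278$ and $1.325$, and $|\mathbf m_u|^2$ is $0.0979$, $0.0075$ and $0$. The coefficient of $T_u$ is $3.223$.

After adding $1.96(s_u^2+|\mathbf p_u|^2)$, each summand is at least

$$0.33\,s_u^2-2b|\mathbf m_u||s_u||\mathbf p_u|+1.579\,|\mathbf p_u|^2 .$$

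This is nonnegative, because $b^2|\mathbf m_u|^2<0.519<0.33\times1.579$. Hence $E_c\ge-1.96$ eV. ∎

## V. Guest atoms and additional orbitals

Suppose that further orbitals are coupled to (1), with the $sp^3$ block left unchanged. They may be excited host orbitals, or the orbitals of guests as in K$_8$Ge$_{46}$. Let $U$ and $L$ be the bounds obtained above.

The subspace (3) is still available, so level $2N$ remains at or below $U$ for any coupling. For example, Theorem 1(a) applies to the $sp^3s^*$ model of germanium [18], which has $r=2.88$ and $w=0.8225$ eV. The $s^*$ orbital does not move $\Gamma_{25'}$. In that model too, every regular Frank–Kasper clathrate has its valence top at least 1.09 eV below that of diamond.

Now let the added block be bounded below by $\epsilon>U$, and let its coupling to the framework have norm $V$. Adjoin all the new orbitals to the conduction subspace, which leaves its codimension at most $2N$. The min–max principle then places level $2N+1$ at or above

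$$\frac{L+\epsilon}2-\sqrt{\frac{(\epsilon-L)^2}4+V^2}.$$

This exceeds $U$ whenever $V^2<(L-U)(\epsilon-U)$. Under that condition the framework gap survives, and all donated electrons occupy states above it. This agrees with the nearly rigid bands found for vacancy-free K$_8$Ge$_{46}$ [5]. Compounds with framework vacancies, such as K$_8$Ge$_{44}$ [19], are not cage frameworks and are not covered.

## VI. Conclusions

We have bounded the band edges of germanium clathrates analytically in the nearest-neighbor tight-binding model.

(1) In the regular geometry, the valence top lies at least $(\tfrac13+\tfrac\nu2)|V_{pp\pi}|$ below that of diamond. This turns the pentagon argument of Refs. [4,5] into a theorem and identifies the $\pi$ hopping as the term through which it acts.

(2) With the parameters (2), every regular Frank–Kasper clathrate has a gap of at least 2.74 eV, which exceeds that of diamond by at least 1.75 eV. Of this increase, 1.40 eV comes from the valence edge. One pentagon per bond already guarantees an increase above 1 eV.

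(3) For the 120-cell, the conduction bound is attained and the valence bound is attained to first order in $V_{pp\pi}$. We do not claim that the constants for $\nu=1$ or $2$ are optimal.

(4) With its true bond angles, Ge$_{46}$ has a valence top at least 1.03 eV lower, and a gap at least 0.70 eV larger, than diamond. The local test (8) applies to any cage framework, but we have evaluated it in the true geometry only for type I.

The $sp^3$ basis describes conduction states poorly, so these gaps should not be read as bounds on measured values. The valence bounds are more robust, since they survive any enlargement of the basis that leaves the $sp^3$ block unchanged.
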